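# Stretched-exponential decay of Kelvin-wave turbulence at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mutual friction terminates the cascade of Kelvin waves on quantized vortices. Boué, L'vov and Procaccia estimated the scale at which this happens and predicted a Gaussian spectrum beyond it. In this letter we analyze their kinetic equation without any closure and prove that the decay is not Gaussian. Every regular steady cascade falls off as $\exp[-\frac23(k/k_d)^{3/2}]$, with $k_d$ given by an exact integral of the spectrum, and we find all corrections up to a bounded factor. We also bound $k_d$ on both sides in terms of the estimated crossover scale. The exponent $3/2$ persists in the six-wave equation under a general condition on the interaction amplitude.

## Introduction

Turbulence in superfluid helium is carried by a tangle of quantized vortex lines. At scales below the intervortex distance $\ell$ the energy resides in Kelvin waves, helical distortions of individual lines, whose weak interaction passes it on to ever shorter waves. Kozik and Svistunov [1] described this cascade by a six-wave kinetic equation. Laurie *et al.* [2] found that equation to be dominated by long waves, which led L'vov and Nazarenko [3] to an effective four-wave equation with the energy spectrum $k^{-5/3}$ (see also [4]). The choice between the two descriptions has been reopened by ref. [5], which attributes the dominance of long waves to a regularization that breaks tilt symmetry.

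At any finite temperature the waves are damped by friction against the normal fluid. Boué, L'vov and Procaccia [6] added this damping to the four-wave equation. They found a crossover wavenumber $k_\star$ by a dimensional balance and treated $k<k_\star$ with a differential closure. For $k\gg k_\star$ they expanded the collision integral and obtained $n_k\propto k^{-1/2}\exp(-k^2/4\tilde k^2)$, which they asserted for the six-wave equation as well. Later finite-temperature studies have used closures [7] or vortex-filament simulations [8]. To our knowledge the far-dissipation range has not been revisited.

Here we derive that range rigorously, correct the Gaussian law, and relate the true decay scale to $k_\star$. Several ideas are borrowed. Diffusion of short waves induced by long ones is classical [9], and nonlocal interactions in the damped range of wave turbulence were considered in [10]. The kinematics of two long and two short Kelvin waves is in the appendix of [3], and the cancellation of the drift for six waves is noted in [5]. Comparison principles were used for Boltzmann tails in [11].

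## Basic equations

We consider steady solutions, even in $k$, of the equation of [6] with a source:
$$
\partial_t n_k=\mathrm{St}_k-\alpha\omega_kn_k+f_k,\qquad \omega_k=\Lambda\kappa k^2/4\pi . \tag{1}
$$
Here $n_k$ is the wave action, $\alpha>0$ the friction coefficient, $\kappa$ the circulation quantum and $\Lambda$ the logarithm of the ratio of $\ell$ to the core size. The source $f_k\ge0$ is continuous and vanishes for $|k|>k_f$. The collision integral is [3]
$$
\mathrm{St}_k=\frac{\pi}{12}\int\Big(\frac{3\Psi kk_1k_2k_3}{4\pi\sqrt2}\Big)^2\big[\mathcal N^k_{123}-3\mathcal N^1_{k23}\big]dk_1dk_2dk_3, \tag{2}
$$
$$
\mathcal N^0_{123}=n_0n_1n_2n_3\Big(\frac1{n_0}-\frac1{n_1}-\frac1{n_2}-\frac1{n_3}\Big)\delta(k_0-k_1-k_2-k_3)\,\delta(\omega_0-\omega_1-\omega_2-\omega_3),
$$
where $\Psi$ is a fixed parameter. The energy spectrum is $E(k)=2\omega_kn_k$. For an injection rate $\epsilon_0$, the zero-temperature spectrum [4] and the crossover scale [6] are
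$$
E_0(k)=\frac{C_{\rm LN}\Lambda\kappa\,\epsilon_0^{1/3}}{\Psi^{2/3}k^{5/3}},\qquad
k_\star=\frac{(4\pi)^{3/4}\sqrt{\Psi\epsilon_0}}{(\sqrt{\alpha C_{\rm LN}}\,\Lambda\kappa)^{3/2}},\qquad C_{\rm LN}\approx0.304 . \tag{3}
$$

We work with $u_k=k^2n_k=2\pi E/\Lambda\kappa$ for $k>0$. A steady state is called *regular* if $u\ge0$ is bounded and locally Lipschitz, $|u'|\lesssim1+1/k$, and $u=O(k^{-m})$ for some $m>2$. It is called a *cascade* if $u$ does not have bounded support. The signs $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constant factors.

Up to permutations and reflection, each resonance is a decay $p\to(a,b,-c)$ with $a>b>0$ and
$$
c=\frac{ab}{a+b},\qquad p-a=b-c=\frac{b^2}{a+b},\qquad p^2-a^2=b^2+c^2 . \tag{4}
$$
Thus $b/2<c<b<a<p<3a/2$. Resolving the delta functions gives, for any test function $\zeta$,
$$
\int_0^\infty\zeta\,\mathrm{St}\,dk=g\int F\,(\zeta_p-\zeta_a-\zeta_b-\zeta_c)\,d\Gamma,\qquad g=\frac{9\Psi^2}{32\Lambda\kappa}, \tag{5}
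$$
$$
F=u_bu_c\,(p^2u_a-a^2u_p)-u_pu_aH,\qquad H=b^2u_c+c^2u_b .
$$
By (4), the measure can be written in any of the forms
$$
d\Gamma=\frac{da\,db}{a+b}=\frac{dp\,da}{b+c}=\frac{dp\,db}{a+c}=\frac{da\,dc}{a-c}=\frac{dp\,dc}{a-b}. \tag{6}
$$

Write $\int_{a=k}$ for $\int d\Gamma\,\delta(a-k)$, and similarly for $p,b,c$. With $s=f/g$ and $\nu=8\alpha\Lambda^2\kappa^2/9\pi\Psi^2$, the steady equation is exactly
$$
\nu u=\mathcal Lu+(V-m_1)u+G+s . \tag{7}
$$
The first term describes jumps between the two shortest waves, $\{k,k'\}=\{a,p\}$:
$$
\mathcal L\varphi(k)=k^2\!\int J\,[\varphi(k')-\varphi(k)]\,dk',\qquad J=\frac{u_bu_c}{b+c},\qquad m_r=\int J\,(k'^2-k^2)^r dk' . \tag{8}
$$
The remaining terms are
$$
V=\int_{a=k}\!u_pH-\int_{p=k}\!u_aH+\int_{b=k}\![u_p(a^2u_c+c^2u_a)-p^2u_au_c]+\int_{c=k}\![u_p(a^2u_b+b^2u_a)-p^2u_au_b],
$$
$$
G=k^2\int_{b=k}u_pu_au_c+k^2\int_{c=k}u_pu_au_b\ \ge0 .
$$
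If a jump is labelled by $|k'^2-k^2|=2q^2$, then $b,c\in[q/2,2q]$ and
$$
J\,dk'=u_bu_c\,\frac{2q}{b+c}\,\frac{dq}{k'}\le 2u_bu_c\frac{dq}{k}. \tag{9}
$$
In particular $\int J|k'^2-k^2|\,dk'=O(1/k)$.

For a regular state $H$ is bounded, so the first two integrals in $V$ are $O(k^{-m})$. In the last two, all wavenumbers exceed $k/2$ and the measure is $\lesssim da/a$, so they are $O(k^{2-2m})$. Likewise $G\lesssim k^{2-2m}U(k)$, where $U(k)=\sup_{k'\ge k}u_{k'}$. Therefore, at large $k$,
$$
-e(k)\,u_k\le\nu u_k-\mathcal Lu_k\le e(k)\,U(k),\qquad e=|m_1|+O(k^{-m})\to0 . \tag{10}
$$

Finally, let $M_j=\int_0^\infty k^ju_k^2\,dk$ and define
$$
k_d^3=\frac{M_4}{\nu}=\frac{9\pi^3\Psi^2}{2\alpha\Lambda^4\kappa^4}\int_0^\infty k^4E^2\,dk,\qquad \mu=\frac{M_8}{k_d^4M_4}. \tag{11}
$$

## Energy spectrum in the far-dissipation range

**Result 1.** *For every regular cascade all the $M_j$, $j\ge0$, are finite, and for all large $k$*
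$$
\boxed{\;E(k)\asymp\Big(\frac k{k_d}\Big)^{5/4}\exp\Big[-\frac23\Big(\frac k{k_d}\Big)^{3/2}+\frac\mu{12}\Big(\frac k{k_d}\Big)^{1/2}\Big].\;} \tag{12}
$$
*The implied constants depend on the solution but not on $k$.*

There is no restriction on the strength of the forcing. Appendix B constructs regular cascades for weak forcing, and these are counterexamples to the Gaussian law.

The origin of (12) is simple. Keeping only $m_1$ and $m_2$ in (7) gives $M_4\,\partial_k(k\,\partial_kn)=\nu k^2n$, whose decaying solution is the Bessel function $K_0[\frac23(k/k_d)^{3/2}]$. The coefficient $M_4=\int q^8n_q^2\,dq$ is the integral that sets the locality limit in [3]. The expansion in [6] discards this order as quadratic in $n_k$ and keeps the order $\int q^{10}n_q^2\,dq$, but the discarded order contains this linear term. The factor involving $\mu$ is unbounded and lies beyond the diffusion approximation.

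We now prove (12). The kernel $J$ is that of the given solution, so $\mathcal L$ is a linear operator.

**Comparison principle.** Let $\varphi>0$ decrease to zero at large $k$.

(i) If $\mathcal L\varphi<(\nu-e)\varphi$ for all large $k$, then $u\lesssim\varphi$.

(ii) If $\mathcal L\varphi>(\nu+e)\varphi$ and $u>0$ for all large $k$, then $u\gtrsim\varphi$.

For (i), take $K$ large and scale $\varphi$ so that $u\le\varphi$ on $[K/2,K]$. If $\delta=\sup_{k\ge K/2}(u-\varphi)$ is positive, it is attained at some $k>K$. At that point $\mathcal Lu\le\mathcal L\varphi$ and $U=u$, so (10) gives
$$
(\nu-e)(\varphi+\delta)\le\mathcal L\varphi, \tag{13}
$$
which is a contradiction. For (ii), scale $\varphi$ so that $\varphi\le u$ on $[K/2,K]$. At a positive maximum of $\varphi-u$ we would have $\mathcal L\varphi\le\mathcal Lu\le(\nu+e)u<(\nu+e)\varphi$, again a contradiction.

**Step 1: decay faster than any power.** For $\varphi=k^{-j}$ only downward jumps contribute positively to $\mathcal L\varphi$, and
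$$
\mathcal L\varphi\lesssim\varphi\int J|k'^2-k^2|\,dk'\lesssim\varphi/k .
$$
By (i), $u\lesssim k^{-j}$ for every $j$. Appendix A then yields, for $r\ge1$,
$$
m_r=\frac{2^{r+1}M_{2r}}k+O^*(k^{-3})\quad(r\text{ even}),\qquad
m_r=-\frac{2^{r+1}M_{2r+2}}{k^3}+O^*(k^{-4})\quad(r\text{ odd}), \tag{14}
$$
where $O^*(k^{-j})$ means $O(k^{-j+\tau})$ for every $\tau>0$. Hence $e=O(k^{-3})$. For the rest of this section we use units in which $k_d=1$, so that $M_4=\nu$ and $M_8=\mu\nu$.

**Step 2: a first stretched exponential.** Put $t=b/(a+b)\le\frac12$. Then $pb/(a+b)^2=t(1-t+t^2)\le\frac38$, and therefore
$$
p^{3/2}-a^{3/2}\le\tfrac32p^{1/2}(p-a)\le\gamma\,b^{3/2},\qquad\gamma=\sqrt{27/32}<1 . \tag{15}
$$
Fix $K\ge1$ such that (10) holds with $e<\nu/2$ for $k>K$. Take $\varphi=C_0\exp(-\eta k^{3/2})$ with $C_0=3\sup u$ and $0<\eta\le K^{-3/2}$, so that $u\le\varphi$ on $(0,K]$. Suppose that $\delta=\sup(u-\varphi)>0$. Then (13) holds at a maximum point $k>K$.

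In the variable $x=k^2$ we have $|\varphi_x|\lesssim\eta k^{-1/2}\varphi$ and $|\varphi_{xx}|\lesssim\eta k^{-1}\varphi$. Taylor's formula, with (9) and (14), gives
$$
\mathcal L\varphi\lesssim\eta\,\varphi(k)+\eta\int q^4u_c\,u_b\varphi(a)\,dq ,
$$
where both directions of jump are included. For upward jumps $a=k$ and $u_b\le C_0$. For downward jumps $p=k$, and $u_b\le\varphi(b)+\delta$ together with (15) gives $u_b\varphi(a)\le C_0[\varphi(k)+\delta]$.

Thus $\mathcal L\varphi\lesssim\eta(\varphi+\delta)$, with a constant independent of $\eta$. For small $\eta$ this contradicts (13). Hence $u\lesssim\exp(-\eta k^{3/2})$ for some $\eta>0$.

**Step 3: the sharp exponent.** Let $\varphi=\exp[-S(x)]$, where $S$ is $\eta k^{3/2}$ plus a finite combination of lower powers of $k$ and $\ln k$. Put $\lambda=S'(x)$. The $j$-th derivative of $\varphi$ in $x$ is $O(k^{-j/2})\varphi$. Suppose that
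$$
u_b\,\varphi(a)\lesssim\varphi(p)\quad\text{for all quartets with large }a . \tag{16}
$$
Expand $\varphi(k')$ to fifth order in $k'^2-k^2$. By (9), the remainder contributes to $\mathcal L\varphi$ at most
$$
Ck^{-2}\int q^{12}u_c\,u_b\varphi(a)\,dq\lesssim k^{-2}\varphi(k).
$$
Inserting (14) in the other terms, we obtain
$$
\frac{\mathcal L\varphi}{\nu\varphi}=4k(\lambda^2-\lambda')+\frac{4\lambda}k+\frac43\mu k\lambda^4+O^*(k^{-2}), \tag{17}
$$
where $\lambda'=d\lambda/dx$. For $S=\eta k^{3/2}$ the right-hand side tends to $(3\eta/2)^2$.

If $u\lesssim\exp(-\eta_0k^{3/2})$, then (15) gives (16) for every $\eta\le\eta_0/\gamma$. By (i), the bound improves to any such $\eta$ below $2/3$. Since $\gamma<1$, finitely many repetitions give $u\lesssim\exp(-\eta k^{3/2})$ for every $\eta<2/3$.

**Step 4: positivity.** At a zero $k$ of $u$, eq. (7) equates a sum of non-negative terms to zero, so $Ju_{k'}=0$ for all $k'$. Since $u$ is positive on some interval, there is an interval $I\subset(0,\infty)$ such that $J>0$ whenever $k$ is large and $k'^2-k^2\in I$. A zero at a large $x$ therefore forces zeros on $x+I$, $x+I+I$, and so on. These sets cover a half-line, which is impossible for a cascade. Hence $u>0$ for all large $k$.

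**Step 5: matching bounds.** Take $\varphi_\pm=\exp(-S_\pm)$ with
$$
S_\pm=\tfrac23k^{3/2}-\tfrac{\mu}{12}k^{1/2}-\tfrac54\ln k\pm2k^{-1/4},
$$
$$
\lambda=\tfrac12k^{-1/2}-\tfrac\mu{48}k^{-3/2}-\tfrac58k^{-2}\mp\tfrac14k^{-9/4}.
$$
For large $k$ we have $dS_\pm/dk\le k^{1/2}$, so (16) follows from (15) and Step 3 with $\eta=2\gamma/3$. Up to $O(k^{-2})$, the terms of (17) are
$$
4k\lambda^2=1-\frac{\mu}{12k}-\frac{5}{2k^{3/2}}\mp k^{-7/4},\qquad
\frac{4\lambda}{k}-4k\lambda'=\frac5{2k^{3/2}},\qquad \frac43\mu k\lambda^4=\frac\mu{12k}.
$$
Therefore $\mathcal L\varphi_\pm=\nu[1\mp k^{-7/4}+O^*(k^{-2})]\varphi_\pm$. Since $e=O(k^{-3})$, the comparison principle gives $\varphi_-\lesssim u\lesssim\varphi_+$. The ratio $\varphi_+/\varphi_-$ tends to 1, and (12) is proved.

## Locating the end of the quasi-inertial range

The scale $k_d$ is defined through the solution, whereas $k_\star\propto\alpha^{-3/4}$ contains only external parameters. To connect them, let $\epsilon(K)=\alpha\int_K^\infty\omega_kE\,dk$ be the energy flux through a wavenumber $K\ge k_f$. Let $B=\max(1,\sup_kE/E_0)$.

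**Result 2.** *There are absolute constants $c_1,c_2,c_3>0$ such that every regular steady state with $k_\star\ge k_f$ satisfies*
$$
c_1k_\star\le k_d\le c_2\sqrt B\,k_\star,\qquad \frac{\epsilon(K)}{\epsilon_0}\le c_3\frac{k_d^3}{k_\star^2K}\quad(K\ge2k_f). \tag{18}
$$

The lower bound is unconditional. If $E$ stays below a fixed multiple of $E_0$, then $k_d\asymp k_\star$ uniformly as $\alpha\to0$. All implied constants in this section are absolute.

We test (7) with a truncated function of the solution, as in Caccioppoli's inequality for elliptic equations. Fix $K\ge2k_f$. Choose a cutoff $0\le\chi\le1$, equal to 1 on $[K,2K]$, supported in $[K/2,4K]$, with slope $\lesssim1/K$. Set
$$
\zeta=\chi^2h(n),\qquad h(n)=\frac n{n+n_0},\qquad n_0=M_4^{1/2}K^{-9/2}.
$$
By (5),
$$
\nu\int\zeta u\,dk=\int F(\zeta_p-\zeta_a-\zeta_b-\zeta_c)\,d\Gamma . \tag{19}
$$
We claim that the right-hand side is $\lesssim M_4n_0$. The Cauchy–Schwarz inequality and the definition of $M_4$ give
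$$
\int_{k\gtrsim K}u^2\lesssim\frac{M_4}{K^4},\qquad\int_{k\gtrsim K}ku\lesssim\Big(\frac{M_4}K\Big)^{1/2},\qquad\int_0^{K}k^2u\le(M_4K)^{1/2}. \tag{20}
$$

*Quartets with $b\ge a/2$.* All four wavenumbers are $\asymp K$, and $F$ is bounded by $K^2$ times a sum of products of three $u$'s. Each product contains one of the pairs $(a,b)$, $(p,a)$, $(p,b)$, in which $d\Gamma\lesssim dk\,dk'/K$. Applying Cauchy–Schwarz to that pair and the third factor bounds the contribution by $K^{3/2}(M_4/K^4)^{3/2}=M_4n_0$.

*Quartets with $b<a/2$.* By (6), $d\Gamma\lesssim dk\,dq/k$ for any choice of $k\in\{p,a\}$ and $q\in\{b,c\}$. We separate variables using $2u_bu_c\le u_b^2+u_c^2$ and $2u_pu_a\le u_p^2+u_a^2$. There are three contributions.

1. The terms containing $u_pu_aH$ have $a\gtrsim K$ and $b\lesssim K$. They give at most a constant times $\int_{k\gtrsim K}u^2dk/k\cdot\int_{q\lesssim K}q^2u\,dq\lesssim M_4n_0$.

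2. The remaining terms containing $\zeta_b+\zeta_c$ are at most $2a^2u_pu_bu_c$, with $b\asymp K$. They give at most a constant times $\int_{k\gtrsim K}ku\,dk\cdot M_4/K^4\lesssim M_4n_0$.

3. The last term is $-p^2a^2u_bu_c\,(n_p-n_a)(\zeta_p-\zeta_a)$.

To treat the last term, consider two points with values $n\ge n'$ and cutoff values $\chi,\chi'$. Put $y=\chi(n-n')$ and $\xi=\chi'-\chi$. Then
$$
(n-n')[\chi^2h(n)-\chi'^2h(n')]=\frac{n_0y^2}{(n+n_0)(n'+n_0)}-2\xi h(n')y-\xi^2h(n')(n-n')\ge-\xi^2\Big(2n+\frac{n^2}{n_0}\Big),
$$
as one sees by minimizing over $y$. By (4), $p^2a^2(\chi_p-\chi_a)^2\lesssim b^4$. The third contribution is therefore at most a constant times
$$
\frac{M_4}K\int_{K/3}^{6K}\Big(n+\frac{n^2}{n_0}\Big)dk\lesssim M_4n_0 .
$$
This proves the claim.

Equation (19) now gives $\int_K^{2K}n^2(n+n_0)^{-1}dk\lesssim n_0K(k_d/K)^3$. Since $\int_K^{2K}(n+n_0)\,dk\lesssim n_0K$, Cauchy–Schwarz yields $\int_K^{2K}n\,dk\lesssim n_0K(k_d/K)^{3/2}$. Multiplying by $K^4$ and summing over octaves, we find
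$$
\int_K^\infty k^2u\,dk\lesssim\nu^{1/2}k_d^3/K . \tag{21}
$$

The choice $\zeta=k^2$ in (5), which Step 1 allows, gives the energy balance. If $Ak^{-5/3}$ denotes the function $u$ corresponding to $E_0$, the balance reads
$$
D\equiv\int_0^\infty k^2u\,dk=\frac{8\pi^2\epsilon_0}{\alpha\Lambda^2\kappa^2}=Ak_\star^{4/3}=\Big(\frac{9\pi^2C_{\rm LN}^3}{8}\Big)^{1/2}\nu^{1/2}k_\star^2 . \tag{22}
$$
Dividing (21) by $D$ proves the flux bound.

Adding (21) to the last inequality in (20), with $K=\max(k_d,2k_f)$, gives $k_\star^4\lesssim k_d^3\max(k_d,k_f)$. Since $k_f\le k_\star$, it follows that $k_d\gtrsim k_\star$.

For the upper bound we may assume $k_d\ge2k_\star$ and take $K=k_d^3/k_\star^2$. Using $u\le BAk^{-5/3}$ and summing (21) over octaves,
$$
\nu k_d^3=M_4\le BA\int k^{7/3}u\,dk\lesssim BA\,K^{1/3}D\asymp B\nu k_\star^2k_d .
$$
This completes the proof of (18).

The dependence on $B$ cannot simply be removed. If $s$ is supported in $[k_f/1.1,k_f]$, eq. (4) shows that no three members of a quartet lie in that band. Then $u=s/\nu$ is an exact steady state, and it has $k_d^3\gtrsim k_\star^4/k_f$.

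As an estimate only, inserting the approximate profile $E_0[1-(k/k_0)^{4/3}]$ of [6], with $k_0=(8/3)^{3/4}k_\star$, into (11) gives $k_d\approx0.56\,k_\star$.

## Returning to the six-wave equation

In view of [5], it matters whether the exponent $3/2$ depends on the four-wave reduction. Replace (2) by
$$
\mathrm{St}_k=\int T\,n_kn_2\cdots n_6\Big(\frac1{n_k}+\frac1{n_2}+\frac1{n_3}-\frac1{n_4}-\frac1{n_5}-\frac1{n_6}\Big)d\Sigma ,
$$
$$
d\Sigma=\delta(k+k_2+k_3-k_4-k_5-k_6)\,\delta(k^2+k_2^2+k_3^2-k_4^2-k_5^2-k_6^2)\,dk_2\cdots dk_6 .
$$
Here $T\ge0$ is proportional to the squared amplitude. We take it to be polynomially bounded and symmetric in the outgoing waves. With $Q=\max(|k_2|,|k_3|,|k_5|,|k_6|)$, we assume that for some $N$
$$
T=k^4\big[w+O\big((1+Q)^Nk^{-3/4}\big)\big]\qquad\text{for }Q\le k^{1/2},\ k\to\infty. \tag{23}
$$
The function $w\not\equiv0$ is defined on the plane $k_2+k_3=k_5+k_6$ and is evaluated at the given $k_2,k_3,k_5$. It is continuous, polynomially bounded and invariant under $(k_2,k_3)\leftrightarrow(k_5,k_6)$.

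The amplitude proportional to $kk_2\cdots k_6$ of refs. [2,4] satisfies these conditions. Reference [5] reports the same leading dependence, proportional to $kk_4$, for the tilt-invariant amplitude. We have not checked the error term in (23) for that case.

**Result 3.** *Assume (23). Let $n>0$ be an even Lipschitz steady state that decays faster than any power. Then*
$$
\ln n_k\sim-\frac23\Big(\frac k{k_d}\Big)^{3/2},\qquad k_d^3=\frac{3\pi}{4\alpha\Lambda\kappa}\int w\,\Delta^2\,n_2n_3n_5n_6\,dk_2dk_3dk_5 , \tag{24}
$$
*where $\Delta=k_2^2+k_3^2-k_5^2-k_6^2$ and, in the integral, $k_6=k_2+k_3-k_5$.*

To prove this, let $k_4$ be the outgoing wave of largest modulus, at the cost of a factor 3. Then $k'=|k_4|$ obeys $3k'^2\ge k^2+k_2^2+k_3^2$ and $k'^2-k^2=\Delta$. The product of actions in the integrand equals
$$
n_2n_3n_5n_6(n_4-n_k)+n_kn_4[n_5n_6(n_2+n_3)-n_2n_3(n_5+n_6)] .
$$
For fixed $k_2,k_3$, the outgoing waves lie on a circle whose total weight in $d\Sigma$ is a constant. The second term therefore integrates to $n_k$ times a function that decays faster than any power. Thus (10) and the comparison principle hold for $n$, with $\nu=\alpha\Lambda\kappa/4\pi$ and
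$$
J\,dk'=3k^{-4}\,T\,n_2n_3n_5n_6\,d\Sigma .
$$

In the moments $m_r$, the region $Q>k^\tau$ contributes less than any power of $k$. In the region $Q\le k^\tau$ we have $k_6=k_2+k_3-k_5+O(Q^2/k)$ and $d\Sigma=dk_2dk_3dk_5/2|k_4-k_6|$. At leading order $\Delta$ is odd under exchange of the two pairs. In units with $k_d=1$ this gives
$$
m_1=O^*(k^{-7/4}),\qquad m_2\sim8\nu/k .
$$
The same splitting shows that $k^{-4}\int T\rho(Q)\,d\Sigma=O(1/k)$ for any rapidly decaying $\rho$. Inequality (15) is replaced by
$$
k^{3/2}-k'^{3/2}\le\tfrac34k'^{-1/2}(k_5^2+k_6^2)\le\tfrac34\big(|k_5|^{3/2}+|k_6|^{3/2}\big). \tag{25}
$$

Step 2 carries over once we show that $\int J\Delta^2\varphi(k')\,dk'\lesssim[\varphi(k)+\delta]/k$ for downward jumps, given $n\le\varphi+\delta$. There are two cases.

- If $n_5\le2\varphi(|k_5|)$ and $n_6\le2\varphi(|k_6|)$, then (25) gives $(n_5n_6)^{3/4}\varphi(k')\lesssim\varphi(k)$. The remaining factor $n_2n_3(n_5n_6)^{1/4}$ decays rapidly in $Q$.
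- Otherwise one of the two, say $n_5$, is at most $2\delta$. Put $Q'=\max(|k_2|,|k_3|,|k_6|)$. The conservation laws give $|k_4k_5|\lesssim kQ'+Q'^2$, and $k'\gtrsim k+Q'$, so $|k_5|\lesssim Q'$. Hence $n_2n_3n_6$ decays rapidly in $Q$.

In both cases the required bound follows, and so $n\lesssim\exp(-\eta_0k^{3/2})$ for some $\eta_0>0$.

Now take $\varphi=\exp(-\eta k^{3/2})$ with $\eta\le\frac65\eta_0$. By (25), $(n_5n_6)^{9/10}\varphi(k')\lesssim\varphi(k)$, which again leaves a factor decaying rapidly in $Q$. Taylor expansion to second order then gives $\mathcal L\varphi/\nu\varphi\to(3\eta/2)^2$. Repeated use of (i) gives $n\lesssim\varphi$ for every $\eta<2/3$. Then (ii) gives $n\gtrsim\varphi$ for every $\eta$ slightly above $2/3$. This proves (24).

## Conclusion

Beyond the dissipation scale, short Kelvin waves are sustained by many small frequency jumps induced by longer waves. The balance of these jumps against mutual friction gives the spectrum (12) in place of a Gaussian. Its scale is fixed by the exact relation (11) and is tied to $k_\star$ by (18). Relations (11) and (24) have no adjustable constants, so a measured spectrum predicts its own rate of decay.

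Some questions remain open. We prove existence only for the four-wave equation with weak forcing. For a long inertial range, and for six waves, the results describe every steady state in the stated class but do not construct one. We have not determined the amplitude in (12) or the profile near $k_d$. Finally, as in [6], thermal excitation of the waves is neglected, and it will eventually mask any decaying tail.

## Appendix A: Moments of the jumps

Because $u$ decays faster than any power, we may restrict (9) to $q\le k^\tau$ with $\tau$ arbitrarily small. Powers of $q$ in the errors are then absorbed in $O^*$.

For the two directions of jump, $k'=k_\pm=(k^2\pm2q^2)^{1/2}$ and
$$
b-c=\frac{2q^2}{k+k_\pm}=\frac{q^2}{k}+O\Big(\frac{q^4}{k^3}\Big),\qquad b+c=\sqrt{4q^2-(b-c)^2}.
$$
Thus $b=q+\theta+O(q^3/k^2)$ and $c=q-\theta+O(q^3/k^2)$, with $\theta=q^2/2k$. Put $P_\pm=2q\,u_bu_c/(b+c)$. The bound on $u'$ gives
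$$
P_\pm=u_{q+\theta}u_{q-\theta}+O^*(k^{-2}),\qquad P_+-P_-=O^*(k^{-3}).
$$
Up to terms smaller than any power,
$$
m_r=\int(2q^2)^r\Big[\frac{P_+}{k_+}+(-1)^r\frac{P_-}{k_-}\Big]dq .
$$

For odd $r$, use $1/k_+-1/k_-=-2q^2/k^3+O^*(k^{-7})$ and $P_+=u_q^2+O^*(k^{-1})$. This gives the second formula in (14).

For even $r$, use $1/k_\pm=1/k+O^*(k^{-3})$ and
$$
2u_{q+\theta}u_{q-\theta}=u_{q+\theta}^2+u_{q-\theta}^2-(u_{q+\theta}-u_{q-\theta})^2 .
$$
The last square is $O^*(k^{-2})$. In the first two terms substitute $y=q\pm\theta$, so that
$$
q^{2r}dq=y^{2r}\big[1\mp(r+1)y/k+O(y^2/k^2)\big]dy .
$$
The terms of order $1/k$ cancel in the sum, and the first formula in (14) follows.

## Appendix B: Existence of regular cascades

Set $k_f=1$, $\mathcal D=k\,d/dk$ and $\|v\|_j=\sup(1+k)^j|v|$. Let $s$ be Lipschitz and put $\rho=4(\|s\|_4+\|\mathcal Ds\|_3)/\nu$. We show that a regular steady state exists if $\rho^2/\nu$ is below an absolute constant.

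The set
$$
\mathcal B=\{v\ge0:\ \|v\|_4\le\rho,\ \|\mathcal Dv\|_3\le\rho\}
$$
of locally Lipschitz functions is convex, and compact under locally uniform convergence on $(0,\infty)$. For $v\in\mathcal B$, build $J$, $W=V-m_1$ and $G$ from $v$.

With $z=a+b$ and $t=b/z$, we have
$$
(p,a,b,c)=z\,(1-t+t^2,\ 1-t,\ t,\ t-t^2),\qquad d\Gamma=dz\,dt .
$$
Every wavenumber in these integrals is therefore $k$ times a function of $t$, and $\mathcal D$ acts on them by the Leibniz rule. The estimates leading to (10), applied to $v$ and $\mathcal Dv$, give for all $k>0$
$$
|W|+|\mathcal DW|\lesssim\rho^2,\qquad \|G\|_4+\|\mathcal DG\|_3\lesssim\rho^3,\qquad \mathcal L(1+k)^{-j}\lesssim\rho^2(1+k)^{-j}\quad(j=3,4).
$$
The total jump rate satisfies $R=k^2\int J\,dk'\lesssim\rho^2(1+k)$. The same bound holds when a factor $v$ in $J$ is replaced by $|\mathcal Dv|$.

For small $\rho^2/\nu$ we have $\nu-W\ge\nu/2$, and $\mathcal A=\nu-W-\mathcal L$ satisfies $\mathcal A(1+k)^{-j}\ge\frac\nu2(1+k)^{-j}$. Consequently, every bounded $y$ tending to zero at infinity obeys
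$$
\|y\|_j\le2\|\mathcal Ay\|_j/\nu,\qquad j=3,4. \tag{26}
$$
Indeed, let $Y=\pm y-2\nu^{-1}\|\mathcal Ay\|_j(1+k)^{-j}$, so that $\mathcal AY\le0$. If $\delta=\sup Y>0$, then $Y\le\delta R/(R+\nu/2)$. This keeps $Y$ away from $\delta$ on bounded sets, while $Y\to0$ at infinity, which is a contradiction.

Starting from zero, the iteration
$$
y\mapsto\frac{k^2\int Jy_{k'}\,dk'+s+G}{\nu-W+R}
$$
increases and stays below a multiple of $(1+k)^{-4}$. It converges to a solution $y\ge0$ of $\mathcal Ay=s+G$. By (26) this solution is unique, and $\|y\|_4\le2(\|s\|_4+C\rho^3)/\nu\le\rho$.

Now subtract the equations at $k(1+\tau)$ and at $k$, both written in the variable $t$. The difference $y_{k(1+\tau)}-y_k$ solves the same equation, with a right-hand side of $\|\cdot\|_3$-norm at most $\tau(\|\mathcal Ds\|_3+C\rho^3)$. By (26), $\|\mathcal Dy\|_3\le\rho$.

The map $v\mapsto y$ thus sends $\mathcal B$ into itself. It is continuous by dominated convergence and uniqueness. The Schauder–Tychonoff theorem provides a fixed point, which is a regular steady state.

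This state is a cascade whenever $s>0$ on an interval $(k_-,k_+)$ with $k_+>2k_-$. First, (7) forces $u>0$ on that interval. Suppose that the support of $u$ ended at a finite $K$. Choose $b\in(2k_-,k_+)$, and choose $a>b$ close to $K$ with $u_a>0$. Then $u_bu_c>0$ and $p>K$, so the gain term in (7) is positive at a point where $u=0$. This is impossible.
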